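\documentclass{article}
\usepackage{geometry}
\usepackage[british]{babel}
\usepackage{amsfonts,amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defi}[thm]{Definition}

\newcommand{\Irr}{\operatorname{Irr}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\PSL}{\operatorname{PSL}}
\newcommand{\PGL}{\operatorname{PGL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}

\title{Harada's block conjecture holds at large primes for groups built from $\PSL_2(p^f)$ and for linear groups with abelian Sylow subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
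In 1981 K.~Harada conjectured that a set $J$ of irreducible characters of a finite group is a union of $p$-blocks as soon as $\sum_{\chi\in J}\chi(1)\chi$ vanishes on all $p$-singular elements. We prove this for every finite group that has at most $m$ non-abelian composition factors of order divisible by $p$, all of the form $\PSL_2(p^f)$, provided $p$ is large in terms of $m$. The exponents $f$, the other composition factors and the extensions between them are arbitrary. We deduce the conjecture for finite linear groups of degree $n$ with abelian Sylow $p$-subgroups, over any field, when $p$ is large in terms of $n$. We do not settle the conjecture in general.
\end{abstract}

\section{Introduction}

Let $G$ be a finite group, $p$ a prime and $J\subseteq\Irr(G)$. By a theorem of M.~Osima~\cite{osima}, $J$ is a union of $p$-blocks if and only if $\sum_{\chi\in J}\chi(y)\chi(x)=0$ for all $p$-singular $x$ and all $p$-regular $y$. K.~Harada~\cite{harada81,harada18} conjectured that it is enough to take $y=1$. Equivalently, every central idempotent of $\C G$ supported on $p$-regular elements should be a sum of block idempotents.

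Harada proved this for blocks with cyclic defect groups, and M.~Kiyota and T.~Okuyama~\cite{kiyoku} proved it for $p$-solvable groups. K.~Ikeda treated $\PSL_2(q)$, some other groups of Lie type of small rank, and blocks whose irreducible Brauer characters all lift (see~\cite{ikeda} and the list of known cases in~\cite{miya08}). M.~Miyamoto~\cite{miya10} treated groups with an abelian Sylow $p$-subgroup whose normaliser is a strongly $p$-embedded Frobenius group. Our main theorem concerns arbitrary extensions of $p$-solvable groups and groups $\PSL_2(p^f)$.

\begin{thm}\label{thm:main}
For every $m$ there is a number $p_0(m)$ with the following property. Let $p\geq p_0(m)$ be a prime and $G$ a finite group with at most $m$ non-abelian composition factors of order divisible by $p$, counted with multiplicity. If each of these factors is isomorphic to $\PSL_2(p^f)$ for some $f$, then Harada's conjecture holds for $G$ and $p$.
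\end{thm}

\begin{cor}\label{cor:linear}
For every $n$ there is a number $p_1(n)$ with the following property. Let $p\geq p_1(n)$ be a prime, $k$ any field and $G$ a finite subgroup of $\GL_n(k)$ with abelian Sylow $p$-subgroups. Then Harada's conjecture holds for $G$ and $p$.
\end{cor}

Theorem~\ref{thm:main} comes from the following reduction, which applies to every odd prime and places no condition on the remaining composition factors.

\begin{thm}\label{thm:strip}
For every $m$ there is a number $Q(m)$ with the following property. Let $p$ be odd and let $N\trianglelefteq G$ be a central product of groups $K_1,\dots,K_m$, where $K_i$ is $\SL_2(q_i)$ or $\PSL_2(q_i)$ for a power $q_i\geq Q(m)$ of $p$. Let $B$ be a $p$-block of $G$ covering a block of $N$ that has positive defect on each $K_i$. If Harada's conjecture holds for $C_G(N)$, then it holds for $B$.
\end{thm}

The conjecture is awkward to pass through extensions because restricting $\sum_{\chi\in J}\chi(1)\chi$ to a subgroup replaces the indicator function of $J$ by a function with values in $[0,1]$. For a single factor $\SL_2(q)$, a congruence modulo $q$ forces a function with values $0$ and $1$ to be constant on each block, but this fails for fractional values. We vary the character of one factor at a time and move to characters in general position, where the only troublesome fraction is $\frac12$. It arises from elements that interchange two factors, and we exclude it by a parity argument. Reaching general position requires the fields to be large compared with $m$, and we have not been able to remove this restriction.

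The paper is arranged as follows. In \S\ref{sec:prelim} we introduce balanced weights and collect the Clifford theory we need. In \S\ref{sec:SL2} we recall the characters of $\SL_2(q)$ and show that a non-zero balanced weight has large support. Groups with one normal subgroup $\SL_2(q)$ are treated in \S\ref{sec:one} and central products in \S\ref{sec:products}. The three results above are proved in \S\ref{sec:main}.

\section{Preliminaries}\label{sec:prelim}

We use~\cite{isaacs} for character theory and~\cite{navarro} for block theory. Throughout, $\cO$ is the valuation ring of a sufficiently large $p$-modular system. We write $e_\chi$ and $e_b$ for the central idempotents of a character $\chi$ and of a block $b$.

\subsection{Balanced weights}

\begin{defi}
A weight on a finite group $X$ is a function $P:\Irr(X)\to[0,1]$. We set
\[
\Theta_P:=\sum_{\chi\in\Irr(X)}P(\chi)\chi(1)\chi
\]
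and call $P$ balanced if $\Theta_P$ vanishes on all $p$-singular elements. For $K\leq X$ we call $P$ $K$-balanced if $\Theta_P$ vanishes on every element of $N_X(K)$ that induces on $K$ an automorphism of order divisible by $p$.
\end{defi}

We identify subsets of $\Irr(X)$ with their indicator functions. A balanced weight is $K$-balanced for every $K$. To cut a weight to a subset of $\Irr(X)$ means to set it equal to zero outside that subset.

The class functions that vanish on $p$-singular elements are spanned by the projective indecomposable characters $\Phi_\varphi$. Therefore a balanced weight stays balanced when it is cut to a union of blocks. So Harada's conjecture can be checked block by block: it holds for $B$ if $\Irr(B)$ has no proper non-empty balanced subset. This property depends only on the decomposition matrix of $B$ and the ratios of its character degrees.

For $Y\leq X$ we define a weight $P_Y$ on $Y$ by
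\[
P_Y(\beta):=\frac{1}{|X:Y|\beta(1)}\sum_{\chi\in\Irr(X)}P(\chi)\chi(1)\langle\chi,\beta\uparrow^X\rangle.
\]
This is an average, with positive coefficients, of the values of $P$ on the constituents of $\beta\uparrow^X$.

\begin{lem}\label{lem:weights}
Let $P$ be a weight on $X$ and let $K\leq Y\leq X$.
\begin{enumerate}
\item We have $\Theta_P\downarrow_Y=|X:Y|\Theta_{P_Y}$. In particular $(P_Y)_K=P_K$, and if $P$ is balanced or $K$-balanced then so is $P_Y$.
\item Suppose $Y\trianglelefteq X$, $\beta\in\Irr(Y)$ and $P(\chi)\in\frac1D\Z$ for all $\chi$ over $\beta$. Then $P_Y(\beta)\in\frac{1}{D|X:Y|}\Z$.
\item Suppose $C\trianglelefteq X$ centralises $K$ and $\gamma\in\Irr(C)$ is $X$-invariant. If $P$ is $K$-balanced, then so is its cut to $\Irr(X|\gamma)$.
\end{enumerate}
\end{lem}

\begin{proof}
Part (1) is Frobenius reciprocity. Part (2) holds because $\beta(1)$ divides $\chi(1)$. In (3) the new class function is $x\mapsto\Theta_P(xe_\gamma)$, and if $x$ normalises $K$ then all elements of $xC$ induce the same automorphism of $K$.
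\end{proof}

\begin{lem}\label{lem:Op}
Let $R$ be a normal $p$-subgroup of $G$. If Harada's conjecture holds for $G/R$, then it holds for $G$.
\end{lem}

\begin{proof}
Let $J\subseteq\Irr(G)$ be balanced and write $\Theta_J=\sum_\varphi a_\varphi\Phi_\varphi$. Then
\begin{equation}\label{eq:aphi}
\sum_\varphi d_{\chi\varphi}a_\varphi=J(\chi)\chi(1)\qquad\text{for all }\chi\in\Irr(G).
\end{equation}
Averaging $\Theta_J$ over the cosets of $R$ shows that $J\cap\Irr(G/R)$ is balanced, so it is a union of blocks of $G/R$. The groups $G$ and $G/R$ have the same irreducible Brauer characters, and the decomposition matrix of $G/R$ has full column rank. So \eqref{eq:aphi} gives $a_\varphi=\varphi(1)$ for $\varphi$ in these blocks and $a_\varphi=0$ otherwise. Applying \eqref{eq:aphi} to an arbitrary $\chi$, we find $a_\varphi=J(\chi)\varphi(1)$ whenever $d_{\chi\varphi}\neq0$. Hence $J$ is a union of blocks.
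\end{proof}

\subsection{Clifford theory}\label{sec:clifford}

We use the two Fong--Reynolds reductions (see~\cite[Theorem 9.14]{navarro} and~\cite[\S6.8]{linck}). Let $L\trianglelefteq G$, let $b$ be a block of $L$ and let $B$ be a block of $G$ covering $b$.

\begin{enumerate}
\item[(F1)] Let $H$ be the stabiliser of $b$. Then induction gives a bijection from the characters of a block of $H$ covering $b$ to those of $B$, and it preserves decomposition numbers.
\item[(F2)] Suppose $b$ is $G$-stable and has defect zero. Then $B$ is isomorphic to a full matrix algebra over a block of a central extension of $G/L$ by a $p'$-group.
\end{enumerate}

In both cases ratios of degrees are preserved. So Harada's conjecture holds for $B$ if and only if it holds for the new block.

\begin{lem}\label{lem:coset}
Let $C\trianglelefteq X$, let $\gamma\in\Irr(C)$ be $X$-invariant and let $x\in X$. Then
\[
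\sum_{\beta\in\Irr(X|\gamma)}\frac1{|C|}\sum_{c\in C}|\beta(xc)|^2\leq|C_{X/C}(xC)|.
\]
\end{lem}

\begin{proof}
Extend $\gamma$ to the character $\hat\gamma$ of a unitary projective representation of $X$, as in~\cite[Chapter 11]{isaacs}. Then $\beta=\hat\gamma\bar\beta$, where $\bar\beta$ runs over the irreducible projective characters of $X/C$ for a fixed factor set. By Schur's relations the mean of $|\hat\gamma|^2$ on $xC$ is $1$. By column orthogonality for projective characters, $\sum|\bar\beta(xC)|^2$ is $0$ or $|C_{X/C}(xC)|$.
\end{proof}

\section{$\SL_2(q)$ and its characters}\label{sec:SL2}

From now on $p$ is odd. Let $q=p^f>9$ and let $K$ be $\SL_2(q)$ or $\PSL_2(q)$. The character table and blocks of $K$ can be found in~\cite{bonnafe}. There are two classes of elements of order $p$. Let $u$ be the image of $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and let $u'$ lie in the other class.

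A block $b$ of positive defect consists of all characters, other than the Steinberg character, with a given central character. These are:
\begin{enumerate}
\item the trivial character, if $b$ is principal;
\item at most $(q-1)/2$ characters that we call regular, each having a sign $\epsilon=\pm1$ with $\theta(1)=q+\epsilon$ and $\theta(u)=\theta(u')=\epsilon$;
\item two exceptional characters, having a common sign $\epsilon$ with $\theta(1)=(q+\epsilon)/2$, $\theta(u)+\theta(u')=\epsilon$ and $\theta(u)\neq\theta(u')$.
\end{enumerate}

We have $\Aut(K)=\PGL_2(q)\rtimes\langle\phi\rangle$, where $\phi$ raises matrix entries to the $p$-th power, and $\Out(K)=\langle\delta\rangle\times\langle\phi\rangle$ has order $2f$. The diagonal automorphism $\delta$ interchanges the classes of $u$ and $u'$ and fixes every regular character, whereas $\phi$ fixes $u$. Any automorphism that interchanges the two classes also interchanges the two exceptional characters.

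\begin{defi}
A character in $b$ is free if it is regular and its stabiliser in $\Out(K)$ is $\langle\delta\rangle$. It is admissible if it is free and its degree is congruent to $2$ modulo $4$.
\end{defi}

Exactly one of $q\pm1$ is congruent to $2$ modulo $4$. So the admissible characters are the free characters of one of the two signs.

\begin{lem}\label{lem:count}$ $
\begin{enumerate}
\item At most $5\sqrt q$ characters in $b$ are not free.
\item If $x\in\Aut(K)$ has order divisible by $p$, then $|C_{\Aut(K)}(x)|\leq qf$.
\end{enumerate}
\end{lem}

\begin{proof}$ $
\begin{enumerate}
\item The regular characters of sign $\epsilon$ are labelled by pairs $\{\lambda,\lambda^{-1}\}$ of distinct characters of a cyclic group of order $q-\epsilon$. If such a character is not free, then it is fixed by $\phi^j$ for some $1\leq j\leq f/2$, so $\lambda^{p^j}=\lambda^{\pm1}$. For each $j$ and $\epsilon$ this leaves at most $p^j$ pairs, giving at most $3\sqrt q$ in total. At most three characters in $b$ are not regular.
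\item Let $y$ be a power of $x$ of order $p$. If $y\in\PGL_2(q)$, then its centraliser in $\PGL_2(q)$ has order $q$. Otherwise $y$ is conjugate to a field automorphism by Lang's theorem, and this centraliser is isomorphic to $\PGL_2(q^{1/p})$, of order less than $q$. Finally $\PGL_2(q)$ has index $f$ in $\Aut(K)$.\qedhere
\end{enumerate}
\end{proof}

\begin{lem}\label{lem:spread}
Let $P$ be a non-zero weight on $K$, supported on $\Irr(b)$, with $\Theta_P(u)=\Theta_P(u')=0$. Suppose $P(\theta)\in\frac1D\Z$ for all non-trivial $\theta$. Then for each sign $\epsilon$,
\[
\sum_{\theta\text{ free of sign }\epsilon}P(\theta)\geq\frac{q-1}{8D}-6\sqrt q.
\]
\end{lem}

\begin{proof}
Let $m_\epsilon$ be the sum of $P$ over the regular characters of sign $\epsilon$, plus a quarter of its sum over the exceptional characters of sign $\epsilon$. The equation $\Theta_P(u)+\Theta_P(u')=0$ reads
\[
P(1_K)+(q+1)m_+-(q-1)m_-=0.
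\]
Put $c:=m_--m_+\in\frac1{4D}\Z$. Then $qc=P(1_K)+m_++m_->0$, so $c\geq1/(4D)$. It follows that
\[
m_->m_+=\frac{(q-1)c-P(1_K)}{2}\geq\frac{q-1}{8D}-\frac12.
\]
Now discard the characters that are not free, using Lemma~\ref{lem:count}.
\end{proof}

Since $f\leq\log_3q$, we can choose a non-decreasing function $Q(m)>9$ such that every odd prime power $q=p^f\geq Q(m)$ satisfies
\begin{align}
\frac{q-1}{32f}-6\sqrt q&>5fq^{3/4},\label{eq:Q1}\\
\frac{q-1}{16f\,m!}-6\sqrt q&>6mf.\label{eq:Q2}
\end{align}
This will be the function in Theorem~\ref{thm:strip}.

\section{Groups with a normal subgroup $\SL_2(q)$}\label{sec:one}

Let $K$ and $b$ be as in \S\ref{sec:SL2} and assume \eqref{eq:Q1}. Suppose $K\trianglelefteq X$ and set $C:=C_X(K)$ and $Y:=KC$, so that $X/Y\leq\Out(K)$. Let $\gamma\in\Irr(C)$ be $X$-invariant and lie over the same character of $Z(K)$ as $b$. For $\theta\in\Irr(b)$ we have the character $\theta\otimes\gamma$ of the central product $Y$. Let $\cL$ be the set of irreducible characters of $X$ lying over one of these. By Lemma~\ref{lem:weights}(3), $\cL$ is $K$-balanced.

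We write $\cL_1$ for the set of $\beta\in\cL$ lying over the trivial character of $K$. We call $\beta\in\cL$ free or admissible if the constituents of $\beta\downarrow_K$ are.

\begin{thm}\label{thm:line}
Let $P$ be a $K$-balanced weight supported on $\cL$ that takes values in $\{0,\frac12,1\}$ on $\cL\setminus\cL_1$. Set $\mathcal H:=\{\beta\in\cL\setminus\cL_1\mid P(\beta)=\frac12\}$. Suppose that every member of $\mathcal H$ is admissible, and that either $\mathcal H$ is empty or $P$ vanishes on $\cL_1$. Then $P$ is identically $0$ or identically $1$ on $\cL$.
\end{thm}

\begin{proof}
We attach to $P$ a number $\mu$, show that it is a multiple of $q$, and then estimate it.

Let $A$ be the group of elements of $X$ that act on $K$ as a power of $\phi$. Then $A/C$ is cyclic, of order $a$ say, so $\gamma$ extends to some $\zeta\in\Irr(A)$. Let $\omega\in\{1,2\}$ be the number of $X$-classes of elements of order $p$ in $K$. The stabiliser in $X$ of the $K$-class of $u$ is $AY$, so
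\[
|X:Y|=2a/\omega.
\]
The subgroups $\langle u\rangle$ and $A$ commute and intersect trivially. Fix a non-trivial $\lambda\in\Irr(\langle u\rangle)$ and define integers
\[
d_\beta:=\big\langle\beta\downarrow_{\langle u\rangle\times A},(1-\lambda)\otimes\zeta\big\rangle\qquad(\beta\in\cL).
\]
The function $(1-\lambda)\otimes\zeta$ is supported on the elements $vh$ with $1\neq v\in\langle u\rangle$ and $h\in A$. These induce automorphisms of $K$ of order divisible by $p$. So, with $n_\beta:=\beta(1)/\gamma(1)$, we have
\begin{equation}\label{eq:relation}
\sum_{\beta\in\cL}P(\beta)n_\beta d_\beta=0.
\end{equation}

Write $\beta\downarrow_Y=\beta_0\otimes\gamma$, where $\beta_0$ is an $X$-invariant character of $K$ of degree $n_\beta$. Let $r_\beta$ be the number of irreducible constituents of $\beta_0$, counted with multiplicity, and set
\[
t_\beta:=\frac\omega2\big(\beta_0(u)+\beta_0(u')\big),\qquad k_\beta:=\frac{\omega n_\beta-t_\beta}{q}.
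\]
From the character values in \S\ref{sec:SL2}, $k_\beta$ is $0$, $\omega r_\beta$ or $\omega r_\beta/2$ according as the constituents of $\beta_0$ are trivial, regular or exceptional. If $\omega=1$, the two exceptional characters occur in $\beta_0$ with equal multiplicity. Hence $k_\beta$ is always an integer, and if $\omega=1$ then $n_\beta$ is even for all $\beta\notin\cL_1$. By \eqref{eq:relation},
\[
\mu:=\sum_{\beta\in\cL}P(\beta)t_\beta d_\beta=-q\sum_{\beta\in\cL\setminus\cL_1}P(\beta)k_\beta d_\beta.
\]

We claim that $\mu\in q\Z$. It is enough to show that $\omega\sum_{\beta\in\mathcal H}r_\beta d_\beta$ is even, so assume that $\omega=1$ and $\mathcal H\neq\varnothing$. Then $P$ vanishes on $\cL_1$, and every term of \eqref{eq:relation} with $\beta\notin\mathcal H$ is even. For $\beta\in\mathcal H$, admissibility says that $P(\beta)n_\beta$ is an odd multiple of $r_\beta$. Reducing \eqref{eq:relation} modulo $2$ proves the claim.

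We now estimate $\mu$. For any $X$-orbit $\Omega\subseteq\Irr(b)$, the definition of $P_Y$ gives
\begin{equation}\label{eq:orbit}
\sum_{\beta\in\cL\text{ over }\Omega}P(\beta)r_\beta^2=|X:Y|\sum_{\theta\in\Omega}P_Y(\theta\otimes\gamma),
\end{equation}
and this identity holds for any weight in place of $P$. Suppose $\beta$ is free, with constituents of sign $\epsilon$. Then $\beta$ is induced from the normal subgroup of $X$ consisting of the elements that act on $K$ through $\PGL_2(q)$. So $\beta(vh)=0$ for $v\in\langle u\rangle$ and $h\in A\setminus C$, while $\beta(vh)=\epsilon r_\beta\gamma(h)$ for $v\neq1$ and $h\in C$. Thus $d_\beta=\epsilon r_\beta/a$ and $t_\beta=\omega\epsilon r_\beta$. By \eqref{eq:orbit} the free characters contribute exactly $2S$ to $\mu$, where
\[
S:=\sum_{\theta\in\Irr(b)\text{ free}}P_Y(\theta\otimes\gamma),\qquad0\leq S\leq q/2.
\]

For the remaining characters we use $|t_\beta|\leq2r_\beta$. Equation \eqref{eq:orbit} for the constant weight $1$, together with Lemma~\ref{lem:count}(1), gives
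\[
\sum_{\beta\text{ not free}}t_\beta^2\leq4\cdot2f\cdot5\sqrt q.
\]
The squared norm of $(1-\lambda)\otimes\zeta$ is $2$. So the Cauchy--Schwarz inequality and Lemmas~\ref{lem:coset} and~\ref{lem:count}(2) give
\[
\sum_{\beta\in\cL}d_\beta^2\leq\frac{2}{p|A|}\sum_{1\neq v\in\langle u\rangle}\sum_{h\in A}\sum_{\beta\in\cL}|\beta(vh)|^2\leq2qf.
\]
A second application of Cauchy--Schwarz, followed by \eqref{eq:Q1}, yields
\[
|\mu-2S|\leq9fq^{3/4}<q.
\]

Therefore $\mu\in\{0,q\}$. If $\mu=0$ then $S<5fq^{3/4}$. By Lemma~\ref{lem:weights}, the weight $\theta\mapsto P_Y(\theta\otimes\gamma)$, if non-zero, satisfies the hypotheses of Lemma~\ref{lem:spread} with $D=4f$. That would contradict \eqref{eq:Q1}, so this weight is zero and hence so is $P$. If $\mu=q$ then
\[
\sum_{\theta\text{ free}}\big(1-P_Y(\theta\otimes\gamma)\big)\leq q/2-S<5fq^{3/4},
\]
and the same argument applied to the weight $\cL-P$ shows that $P=1$ on $\cL$.
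\end{proof}

\section{Central products}\label{sec:products}

Let $N=K_1\cdots K_m\trianglelefteq G$ be as in Theorem~\ref{thm:strip}, with $m\geq1$ and $q_i=p^{f_i}\geq Q(m)$. The group $G$ permutes the $K_i$. Let $b$ be a $G$-stable block of $N$ whose factors $b_1,\dots,b_m$ all have positive defect. Let $\eta\in\Irr(C_G(N))$ be $G$-invariant and lie over the same character of $Z(N)$ as $b$. Set
\[
M:=NC_G(N),\qquad I:=\Irr(b_1)\times\dots\times\Irr(b_m).
\]
We identify $\theta=(\theta_1,\dots,\theta_m)\in I$ with the character $\theta_1\otimes\dots\otimes\theta_m\otimes\eta$ of $M$, and write $\cX$ for the set of irreducible characters of $G$ lying over a member of $I$. By Lemma~\ref{lem:weights}(3), $\cX$ is $K_i$-balanced for all $i$. Throughout this section $J$ is a subset of $\cX$ that is $K_i$-balanced for all $i$. We shall prove that $J$ is empty or equal to $\cX$.

\subsection{Changing one coordinate}

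For $\theta\in I$ and $\vartheta\in\Irr(b_i)$, let $\theta[i,\vartheta]$ be the tuple obtained by replacing $\theta_i$ with $\vartheta$. Let $\theta^{(i)}$ be the character of $M_i:=C_G(N)\prod_{j\neq i}K_j$ obtained by omitting $\theta_i$. If $M_i\leq C\leq C_G(K_i)$, then $\theta[i,\vartheta]\uparrow^{K_iC}=\vartheta\otimes(\theta^{(i)}\uparrow^C)$. Therefore
\begin{equation}\label{eq:average}
J_M(\theta[i,\vartheta])=\sum_{\gamma\in\Irr(C|\theta^{(i)})}w_\gamma J_{K_iC}(\vartheta\otimes\gamma),
\end{equation}
where the $w_\gamma$ are positive, have sum $1$ and do not depend on $\vartheta$.

We call $\vartheta\in\Irr(K_i)$ and $\vartheta'\in\Irr(K_j)$ conjugate if some element of $G$ maps $(K_i,\vartheta)$ to $(K_j,\vartheta')$. Conjugacy preserves admissibility, and a given character has at most $2f_i$ conjugates in $\Irr(K_i)$. We call $\theta\in I$ generic if its non-trivial coordinates are admissible and pairwise non-conjugate.

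\begin{lem}\label{lem:move}
If $J_M(\theta)>0$, then there is a generic $\theta'\in I$ with $J_M(\theta')>0$ whose trivial coordinates are in the same positions as those of $\theta$.
\end{lem}

\begin{proof}
Fix $i$, let $G_0$ be the kernel of the action of $G$ on $\{K_1,\dots,K_m\}$ and set $C:=C_{G_0}(K_i)$. Then $K_iC\trianglelefteq G_0\trianglelefteq G$, with indices dividing $2f_i$ and $m!$. By Lemma~\ref{lem:weights}(2), the values of $J_{K_iC}$ lie in $\frac1D\Z$ for $D:=2f_im!$.

By \eqref{eq:average} there is $\gamma\in\Irr(C|\theta^{(i)})$ such that the weight $P(\vartheta):=J_{K_iC}(\vartheta\otimes\gamma)$ on $\Irr(b_i)$ is non-zero. The function $\Theta_J$ vanishes on $vC$ for every $v\in K_i$ of order $p$, so linear independence of the characters of $C$ gives $\Theta_P(v)=0$. By Lemma~\ref{lem:spread}, \eqref{eq:Q2} and \eqref{eq:average}, we have $J_M(\theta[i,\vartheta])>0$ for more than $6mf_i$ admissible characters $\vartheta$. One of these is conjugate to no $\theta_j$ with $j\neq i$. Now replace each non-trivial coordinate in turn in this way.
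\end{proof}

In what follows we set $C_i:=C_G(K_i)$ and $Y_i:=K_iC_i$.

\begin{lem}\label{lem:constant}
Let $\theta\in I$ be generic and fix $i$. Suppose that one of the following holds:
\begin{enumerate}
\item[(a)] $\theta_j$ is trivial for every $j\neq i$ such that $K_j$ is conjugate to $K_i$;
\item[(b)] $b_i$ is not principal;
\item[(c)] $b_i$ is principal and $J_M(\theta[i,1_{K_i}])=0$.
\end{enumerate}
Then for each $\gamma\in\Irr(C_i|\theta^{(i)})$ the number $J_{Y_i}(\vartheta\otimes\gamma)$ is $0$ or $1$ and is independent of $\vartheta\in\Irr(b_i)$. In particular $J_M(\theta[i,\vartheta])$ is independent of $\vartheta$.
\end{lem}

\begin{proof}
Let $G_i:=N_G(K_i)$, let $X$ be the stabiliser of $\gamma$ in $G_i$ and let $P$ be the cut of $J_X$ to $\Irr(X|\gamma)$. We are in the situation of \S\ref{sec:one} with $K=K_i$, and $P$ is $K_i$-balanced and supported on $\cL$. We check the hypotheses of Theorem~\ref{thm:line}.

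Let $\beta\in\cL$ lie over $\vartheta\otimes\gamma$ with $\vartheta$ non-trivial, and let $T$ be the stabiliser in $G$ of $\theta[i,\vartheta]$. The character $\beta\uparrow^{G_i}$ is irreducible and lies over $\theta[i,\vartheta]$. So it is induced from some $\xi\in\Irr(T\cap G_i)$ lying over $\theta[i,\vartheta]$. By the Clifford correspondence, the constituents of $\beta\uparrow^G$ are obtained by inducing those of $\xi\uparrow^T$.

The index $|T:T\cap G_i|$ is the length of the $T$-orbit of $K_i$. If this orbit contains $K_j$ with $j\neq i$, then $\vartheta$ is conjugate to $\theta_j$. As $\theta$ is generic, there is at most one such $j$, and if there is one then $\vartheta$ is admissible. If the index is $1$, then $\beta\uparrow^G$ is irreducible and $P(\beta)\in\{0,1\}$. If it is $2$, then $\beta\uparrow^G$ is irreducible or the sum of two irreducible characters of equal degree, so $P(\beta)\in\{0,\frac12,1\}$.

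In case (a) the index is always $1$, so $\mathcal H$ is empty. In case (b) the set $\cL_1$ is empty, and in case (c) the weight $P$ vanishes on $\cL_1$. The lemma now follows from Theorem~\ref{thm:line} and \eqref{eq:average}.
\end{proof}

\subsection{Base points}

A base point is a generic $\theta\in I$ such that $\theta_i$ is trivial whenever $b_i$ is principal. Each $b_i$ has more than $6mf_i$ admissible characters, by \eqref{eq:Q2} and Lemma~\ref{lem:spread} applied to the constant weight $1$ on $\Irr(b_i)$. In particular base points exist.

\begin{lem}\label{lem:base}
The weight $J_M$ takes the same value at all base points, and this value is $0$ or $1$.
\end{lem}

\begin{proof}
Since $b$ is $G$-stable, a factor with principal block is never conjugate to a factor with non-principal block. So at a base point, condition (a) or (b) of Lemma~\ref{lem:constant} holds for every $i$.

Given two base points, we can choose a third none of whose non-trivial coordinates is conjugate to a coordinate of either of the first two. Indeed, when we choose its $i$-th coordinate at most $3m\cdot2f_i$ characters have to be avoided. We can pass from either given base point to the third through base points, changing one coordinate at a time. By Lemma~\ref{lem:constant} this does not change the value of $J_M$.

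Now let $\theta$ be a base point and set $e:=\sum_{\chi\in J}e_\chi$. For each $i$ and each $\gamma\in\Irr(C_i|\theta^{(i)})$, Lemma~\ref{lem:constant} says that $J$ contains all or none of the characters over $\theta_i\otimes\gamma$. So $ee_{\theta_i\otimes\gamma}$ is $e_{\theta_i\otimes\gamma}$ or $0$, and
\[
ee_\theta=\sum_\gamma e_\theta\,ee_{\theta_i\otimes\gamma}\in\C Y_i.
\]
An element lying in every $Y_i$ induces an inner automorphism on every $K_i$, so $\bigcap_iY_i=M$. Hence $ee_\theta\in\C M$. It is an idempotent that commutes with $M$, so it is $0$ or $e_\theta$. Thus $J_M(\theta)\in\{0,1\}$.
\end{proof}

\begin{thm}\label{thm:product}
The set $J$ is empty or equal to $\cX$.
\end{thm}

\begin{proof}
Replacing $J$ by $\cX\setminus J$ if necessary, we may assume by Lemma~\ref{lem:base} that $J_M$ vanishes at all base points. Suppose $J\neq\varnothing$. Among the $\theta\in I$ with $J_M(\theta)>0$, choose one with as many trivial coordinates as possible. By Lemma~\ref{lem:move} we may take it to be generic.

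As $\theta$ is not a base point, there is an $i$ such that $b_i$ is principal and $\theta_i$ is non-trivial. By the choice of $\theta$ we have $J_M(\theta[i,1_{K_i}])=0$. Case (c) of Lemma~\ref{lem:constant} now gives $J_M(\theta)=0$, a contradiction.
\end{proof}

\section{Harada's conjecture}\label{sec:main}

\begin{proof}[Proof of Theorem~\ref{thm:strip}]
Set $C:=C_G(N)$ and let $b$ be a block of $N$ covered by $B$. The stabiliser of $b$ contains $NC$, so by (F1) we may assume that $b$ is $G$-stable. Let $J\subseteq\Irr(B)$ be balanced.

Let $\eta\in\Irr(C)$ lie over the same character of $Z(N)$ as $b$, and let $H$ be its stabiliser in $G$. By the Clifford correspondence, the cut of $J_H$ to $\Irr(H|\eta)$ is the set $\{\beta\in\Irr(H|\eta)\mid\beta\uparrow^G\in J\}$. It is $K_i$-balanced for all $i$ by Lemma~\ref{lem:weights}. Theorem~\ref{thm:product}, applied to $H$, shows that $J$ contains all or none of the characters of $G$ that lie over both $b$ and $\eta$. Let $J_0$ be the set of $\eta$ for which it contains all of them. Then
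\[
\sum_{\chi\in J}e_\chi=e_b\sum_{\eta\in J_0}e_\eta.
\]
Moreover $J_C=cJ_0$, where $c=|N:Z(N)|^{-1}\sum_{\theta\in\Irr(b)}\theta(1)^2>0$. So $J_0$ is balanced and, by hypothesis, a union of blocks of $C$. Therefore $\sum_{\chi\in J}e_\chi\in\cO G$, and $J$ is a union of blocks.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take $p_0(m):=Q(m)$, so that $p>9$. By Dickson's classification, a subgroup of $\PSL_2(p^f)$ has at most one non-abelian composition factor, which is either $\PSL_2(p^{f'})$ for some $f'$ or the $p'$-group $A_5$. So the class of groups in the theorem is closed under subgroups, quotients and central extensions.

Let $G$ be a counterexample with first $|G:Z(G)|$ and then $|G|$ minimal, and let $B$ be a block for which the conjecture fails. By Lemma~\ref{lem:Op} we have $O_p(G)=1$. By (F1), every block of a normal subgroup that is covered by $B$ is $G$-stable. By (F2), if $Z(G)\leq L\trianglelefteq G$ and $B$ covers a block of $L$ of defect zero, then $L=Z(G)$. In particular $O_{p'}(G)=Z(G)$, and this is also the Fitting subgroup of $G$.

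Let $N$ be the product of the components of $G$. The generalised Fitting subgroup $NZ(G)$ contains its centraliser, so $C_G(N)=Z(G)$. As $G$ is not abelian, $N\neq1$. Every component has order divisible by $p$, so there are at most $m$ of them and each is $\SL_2(q)$ or $\PSL_2(q)$ for a power $q\geq Q(m)$ of $p$.

Let $b$ be the block of $N$ covered by $B$, and let $N_0$ be the product of the components on which $b$ has defect zero. Then $N_0\trianglelefteq G$, and taking $L=N_0Z(G)$ above gives $N_0=1$. The conjecture holds trivially for the $p'$-group $Z(G)$, so Theorem~\ref{thm:strip} shows that it holds for $B$. This is a contradiction.
\end{proof}

For linear groups in characteristic different from $p$ we need one more lemma.

\begin{lem}\label{lem:regular}
Let $G$ have abelian Sylow $p$-subgroups and let $B$ be a block with defect group $D$. If $C_G(x)=C_G(D)$ for some $x\in D$, then Harada's conjecture holds for $B$.
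\end{lem}

\begin{proof}
Set $H:=C_G(D)$, a subgroup of index prime to $p$. Choose a block $b$ of $H$ with defect group $D$ and $b^G=B$. As $D$ is central in $H$, the block $b$ has a single irreducible Brauer character $\varphi$, its Cartan invariant is $|D|$, and $\varphi(1)_p=|G:D|_p$. For $\chi\in\Irr(B)$ let $d_\chi:=d^x_{\chi\varphi}$ be the generalised decomposition number. Since $(x,b)$ is a major subsection, no $d_\chi$ is zero (see~\cite[V.9]{feit}). By the orthogonality relations for generalised decomposition numbers, $\sum_\chi|d_\chi|^2=|D|$ and the class function $\Psi:=\sum_{\chi\in\Irr(B)}\overline{d_\chi}\chi$ takes values in $|D|\cO$.

Let $J\subseteq\Irr(B)$ be balanced. Then $\Theta:=\Theta_J/|G:D|_p$ is a generalised character vanishing on $p$-singular elements, hence an integral combination of projective characters. So $\Theta(g)\in|C_G(g)|\cO$ for all $g$, and $\Theta$ maps $Z(\cO G)$ into $|G|\cO$.

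Let $z:=\operatorname{Tr}_H^G(x^{-1}e_b)\in Z(\cO G)$, so that $\chi(z)=|G:H|\varphi(1)\overline{d_\chi}$ for $\chi\in\Irr(B)$. Set $\Psi_J:=\sum_{\chi\in J}\overline{d_\chi}\chi$. If $\hat g$ is the class sum of $g\in G$, then
\[
\Theta(z\hat g)=\frac{|G:H|\varphi(1)}{|G:D|_p}\,|G:C_G(g)|\,\Psi_J(g).
\]
The first factor is a unit in $\cO$, so $\Psi_J(g)\in|C_G(g)|\cO$. It follows that
\[
\sum_{\chi\in J}|d_\chi|^2=\langle\Psi_J,\Psi\rangle\in|D|\cO.
\]
By \eqref{eq:aphi}, $J$ is stable under the Galois automorphisms that fix all roots of unity of order prime to $p$. So this sum is a rational integer, and must be $0$ or $|D|$. As no $d_\chi$ is zero, $J$ is empty or equal to $\Irr(B)$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:linear}]
We may assume that $k$ is algebraically closed and that $p>n^2$.

First suppose that $k$ does not have characteristic $p$, and let $D$ be a defect group of a block of $G$. Then $D$ is diagonalisable, with at most $n$ distinct eigencharacters. Any two of these agree on a proper subgroup of $D$, and a $p$-group is not a union of fewer than $p$ proper subgroups. So some $x\in D$ has the same eigenspaces as $D$. Then $C_G(x)=C_G(D)$ and Lemma~\ref{lem:regular} applies.

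Now suppose that $k$ has characteristic $p$. The group $G/O_p(G)$ acts faithfully on the direct sum of the composition factors of $k^n$, so by Lemma~\ref{lem:Op} we may assume that $O_p(G)=1$. By the theorem of M.~Larsen and R.~Pink~\cite[Theorem 0.2]{larpin}, $G$ then has normal subgroups $\Gamma_2\leq\Gamma_1$ such that $|G:\Gamma_1|$ is bounded in terms of $n$, the group $\Gamma_2$ is an abelian $p'$-group, and $\Gamma_1/\Gamma_2$ is a direct product of simple groups of Lie type in characteristic $p$. For $p$ large these simple groups, $m$ in number say, are all the composition factors of order divisible by $p$. Their Sylow $p$-subgroups are abelian, so each is of the form $\PSL_2(p^f)$.

It remains to bound $m$. A $p$-element of $G$ permutes the at most $n$ eigenspaces of $\Gamma_2$ trivially, so it centralises $\Gamma_2$. Hence the subgroup generated by the $p$-elements is a perfect central extension of $\Gamma_1/\Gamma_2$, that is, a central product of $m$ quasi-simple groups. Each of its irreducible constituents on $k^n$ is a tensor product, and on a constituent of dimension $d$ at most $\log_2d$ of the factors act non-trivially. Every factor acts non-trivially on some constituent, so $m\leq n$. The result now follows from Theorem~\ref{thm:main}.
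\end{proof}

\end{document}
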